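\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\A{\mathbb A}
\newcommand\F{\mathbb F}
\newcommand\OO{\mathcal O}
\newcommand\m{\mathfrak m}
\newcommand\ee{\mathbf e}
\newcommand\vv{\mathbf v}
\newcommand\eps{\varepsilon}
\newcommand\lle{\preccurlyeq}
\newcommand{\sumstar}{\sideset{}{^\star}\sum}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
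\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetric square $L$-functions in level aspect]{A subconvex saving of $1/24$ for symmetric square $L$-functions in level aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be odd, and let $\pi$ be a cuspidal automorphic representation of $\GL_2$ over $\Q$. Suppose that the central character, $\pi$ itself and $\Sym^2\pi$ have conductors $q$, $q^2$ and $q^3$. We prove that
\[
L\left(\tfrac12+it,\Sym^2\pi\right)\ll q(\Sym^2\pi)^{\frac14-\frac1{24}+\eps},
\]
with polynomial dependence on $t$ and $\pi_\infty$. Mitra obtained the saving $1/168$ for prime $q$, assuming temperedness and a monodromy condition. We need none of these restrictions. The proof estimates the norm of a half-integral weight form built from $\pi$ and theta series. The local weights that arise are evaluated exactly, and are then bounded by Deligne's theorem and by $p$-adic stationary phase.
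\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Pi$ be an automorphic representation of $\GL_d$ over $\Q$, with arithmetic conductor $q(\Pi)$ and archimedean conductor $q_\infty(\Pi)$. When $q_\infty(\Pi)$ is bounded, the convexity bound reads $L(\frac12,\Pi)\ll q(\Pi)^{1/4+\eps}$. Subconvexity in level aspect asks for a fixed saving in this exponent. For $d\le2$ the problem is settled \cite{MV}.

For $d=3$, most results concern twists of a fixed form. After the work of Li \cite{Li11} in the $t$-aspect, Blomer \cite{Blo} proved the bound $q^{5/8+\eps}$ for a fixed self-dual form of level one twisted by a quadratic character of prime conductor $q$. Ganguly, Humphries, Lin and Nunes \cite{GHLN} extended this to all primitive characters, and improved it when $q$ factors suitably. Munshi \cite{Mun15} removed self-duality, with a smaller saving.

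Less is known when the form itself varies. For symmetric squares, Khan and Young \cite{KY} proved hybrid bounds in the spectral aspect, and a preprint of Munshi \cite{Mun17} concerns holomorphic forms of prime level. The work closest to ours is that of Mitra \cite{Mit}, who proved
\begin{equation}\label{eq:mitra}
L\left(\tfrac12,\Sym^2\pi\right)\ll q(\Sym^2\pi)^{\frac14-\frac1{168}+\eps}
\end{equation}
for $\pi$ of conductor $p^2$ whose central character $\omega_\pi$ is non-quadratic of prime conductor $p$. There $\pi$ is assumed tempered at every finite place. Moreover $\pi_p$ must be a principal series or supercuspidal representation for which several characters are non-quadratic and a hypergeometric sheaf has infinite monodromy. These conditions imply $q(\Sym^2\pi)=p^3$.

We multiply the saving in \eqref{eq:mitra} by seven, keep only the conditions on the conductors, and replace $p$ by an arbitrary odd integer.

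\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $q$ be odd, and let $\pi$ be a unitary cuspidal automorphic representation of $\GL_2(\A_\Q)$ with
\[
q(\omega_\pi)=q,\qquad q(\pi)=q^2,\qquad q(\Sym^2\pi)=q^3.
\]
Then, for $t\in\R$,
\[
L\left(\tfrac12+it,\Sym^2\pi\right)\ll_{\eps,t,\pi_\infty}q(\Sym^2\pi)^{\frac14-\frac1{24}+\eps}.
\]
The dependence on $t$ and on the spectral parameters of $\pi_\infty$ is polynomial.
\end{theorem}

The case of prime $q$ contains every representation treated in \cite{Mit}.

\begin{corollary}\label{cor:prime}
Let $p$ be an odd prime. The bound of Theorem~\ref{thm:main} holds whenever $q(\pi)=p^2$ and $q(\omega_\pi)=p$, provided that $\pi_p$ is not a principal series with an inducing character that is quadratic on $\Z_p^\times$.
\end{corollary}

\begin{corollary}\label{cor:RS}
For $\pi$ as in Theorem~\ref{thm:main},
\[
L\left(\tfrac12,\pi\otimes\pi\right)\ll_{\eps,\pi_\infty}q(\pi\otimes\pi)^{\frac14-\frac5{96}+\eps}.
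\]
\end{corollary}

Since $\Sym^2\pi=\Ad\pi\otimes\omega_\pi$, Theorem~\ref{thm:main} is a case of the following bound, in which the form and the character vary together.

\begin{theorem}\label{thm:twist}
Let $\chi$ be a primitive Dirichlet character of odd modulus $q$. Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_2(\A_\Q)$ with
\[
q(\omega_\pi)\mid q,\qquad q(\pi)\mid q^2,\qquad q(\Ad\pi\otimes\chi)=q^3.
\]
For $t\in\R$ put $T=(2+|t|)q_\infty(\pi)$. Then, with an absolute constant $A$,
\[
L\left(\tfrac12+it,\Ad\pi\otimes\chi\right)\ll_\eps T^Aq^{5/8+\eps}.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:twist} allows $\pi$ to have level one, and then gives the exponent $5/8$ of \cite{Blo,GHLN}. Thus ramification of $\pi$ costs nothing. For prime $q$ we know of no better exponent even when $\pi$ is fixed.

We do not reach the Weyl bound $q^{1/2+\eps}$. The main obstacle is the second moment of $L(\frac12,\Ad\pi\otimes\psi)$ over $\psi$ modulo $q$, for which we have $q^{3/2+\eps}$ in place of the expected $q^{1+\eps}$. We also do not treat even $q$, or a drop in the conductor.
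\end{remark}

\subsection{An overview of the proof}
In this sketch $q=p$ is prime, $\chi=\omega_\pi$, and we ignore weights and factors $p^\eps$.

\subsubsection{A form of half-integral weight}
Let $\phi_h$ and $\theta_h$ be the parts of a cusp form in $\pi$ and of a theta series in which the summation variable is congruent to $h$ modulo $p$. The sum $F=\sum_h\phi_{h^2}\overline{\theta_h}$ is automorphic for $\Gamma_0(4p)$, a group whose index is only about $p$. Its constant term carries the coefficients $\lambda_\pi(n^2)$. Bessel's inequality gives
\[
|L(\tfrac12,\Sym^2\pi)|^2\ll p^{3/2}\|F\|^2.
\]

\subsubsection{Unfolding}
By Poisson summation, $\overline{\theta_{h_1}}\theta_{h_2}$ is a constant plus an incomplete Eisenstein series. So $\|F\|^2$ can be unfolded, and we obtain
\[
p^{3/2}\|F\|^2\ll p+\sum_{\psi\bmod p}|g(\psi)|\,\left|L(\tfrac12,\psi)L(\tfrac12,\Ad\pi\otimes\psi)\right|
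\]
for a local weight $g(\psi)$.

\subsubsection{The local weight}
The Weil representation turns $g(\psi)$ into a character sum over the complement of five lines in the plane. Deligne's theorem gives $g(\psi)\ll1$ for all but three $\psi$. For these three the weight may be larger, but the conductor of $\Ad\pi\otimes\psi$ drops by enough to compensate. Cauchy's inequality now bounds the sum by $p^{1/2}\cdot p^{3/4}$. For prime powers, stationary phase replaces Deligne's theorem.

\begin{remark}
Applying Cauchy's inequality to Shimura's integral \cite{Shi75}, and using that $|\theta|^2$ has no cuspidal spectrum, is an idea of Nelson \cite{Nel19,Nel21}. The congruence $m\equiv n^2\pmod q$ built into $F$ is the conductor-lowering congruence used in \cite{Mit}. The dual moment and its treatment along cosets follow the pattern of \cite{CI,PY,GHLN}, where the $\GL_3$ form is unramified. What is new here is the choice of $F$, together with the evaluation and estimation of the weight when $\pi$ is ramified.
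\end{remark}

\subsection{Notations and conventions}
We write $e(x)=e^{2\pi ix}$. The additive characters $e_p$ of $\Q_p$ have kernel $\Z_p$ and satisfy $e(x)\prod_pe_p(x)=1$ for $x\in\Q$. The measures $dx$ and $d^\times y$ give volume one to $\Z_p$ and $\Z_p^\times$. We put $a(y)=\diag(y,1)$ and $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. A star restricts a sum to invertible classes.

A Dirichlet character $\psi$ modulo $q$ is identified with the idele class character for which $\psi_\ell(\ell)=\psi(\ell)$ at primes $\ell\nmid q$. Thus $\psi(h)=\prod_{p\mid q}\overline{\psi_p(h)}$ for $(h,q)=1$. A superscript $(q)$ removes the Euler factors at the primes dividing $q$.

Until the end of the proof of Theorem~\ref{thm:twist}, the symbols $\pi,\chi,q,t,T$ are as in that theorem. Twisting by a power of $|\det|$ does not change $\Ad\pi$, so we assume that $\omega_\pi$ is a Dirichlet character $\omega$ modulo $q$. The notation $X\lle Y$ means $X\ll_\eps T^Aq^\eps Y$ for every $\eps>0$. The absolute constant $A$ may change from line to line.

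\section{Symmetric-square $L$-functions}

\subsection{Global estimates}
Let $\lambda_\pi(n)$ be the Hecke eigenvalues of $\pi$. Comparing Euler products gives
\begin{equation}\label{eq:D}
L^{(q)}(s,\Ad\pi\otimes\chi)=L^{(q)}(2s,\chi^2)D(s),\qquad D(s)=\sum_{(n,q)=1}\frac{\lambda_\pi(n^2)\chi\bar\omega(n)}{n^s}.
\end{equation}
We use the following standard facts.

\begin{enumerate}
\item The representation $\Ad\pi$ is automorphic \cite{GJ}. In $\re s>0$ the function
\[
L(s,\pi\times\tilde\pi\otimes\psi)=L(s,\psi)L(s,\Ad\pi\otimes\psi)
\]
is holomorphic, apart from a simple pole at $s=1$ when $\pi\otimes\psi\simeq\pi$. There are at most four such $\psi$.
\item The exponent $7/64$ towards the Ramanujan conjecture holds at every place \cite{KS}. So for $\re s\ge\frac12$, removing the Euler factors at $2q$ changes these $L$-functions by a factor between $q^{-\eps}$ and $q^\eps$, up to constants.
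\item The bounds at the edge of the critical strip in \cite{Li10} give $L(1,\Ad\pi)\lle1$ and $\sum_{n\le X,\,(n,q)=1}|\lambda_{\Ad\pi}(n)|^2\lle X^{1+\eps}$.
\end{enumerate}

For $d\mid q$, a \emph{$d$-coset} means a coset of the group of characters modulo $d$ inside the group of characters modulo $q$.

\begin{lemma}[Second moments]\label{lem:second}
Let $\Pi$ be the trivial character or $\Ad\pi$. Let $\mathcal X$ be a subset of a $d$-coset on which $q(\Pi\otimes\psi)\le C$. For $\re s=\frac12$,
\[
\sum_{\psi\in\mathcal X}|L(s,\Pi\otimes\psi)|^2\lle|s|^A(d+C^{1/2}).
\]
\end{lemma}

\begin{proof}
The conductors divide $q^3$, by Lemma~\ref{lem:cond} below. Splitting $\mathcal X$ into $O(q^\eps)$ parts, we may assume that $q(\Pi\otimes\psi)=C$ and that $\psi(-1)$ is fixed. The approximate functional equation \cite[Theorem 5.3]{IK} gives two sums of effective length $\lle|s|^AC^{1/2}$, with weights independent of $\psi$. For $O(1)$ characters there is also a polar term, which is $\lle|s|^AC^{1/4}$.

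Write the summation variable as $n_0n$ with $n_0\mid q^\infty$ and $(n,q)=1$. The coefficient at $n_0$ is at most $d_3(n_0)n_0^{7/32}$, so the sum over $n_0$ costs $O(q^\eps)$. The lemma follows from fact (3) and the inequality
\[
\sum_{\psi\bmod d}\Big|\sum_{n\le X}b_n\psi(n)\Big|^2\le(d+X)\sum_{n\le X}|b_n|^2.\qedhere
\]
\end{proof}

\subsection{Local components}\label{sec:local}
Fix $p\mid q$ and let $Q=p^n$ be the exact power of $p$ in $q$. As $p$ is odd, the semisimplified Langlands parameter of $\pi_p$ is $\Ind\Omega$, where $\Omega$ is a character of $E^\times$ and $E$ is an \'etale quadratic $\Q_p$-algebra. We take $E=\Q_p^2$ unless $\pi_p$ is supercuspidal. If $n=1$, a supercuspidal $\pi_p$ has depth zero, and we take $E$ unramified.

Write $\bar z$, $\Tr z$ and $\N z$ for the conjugate, trace and norm in $E$, and $\eta$ for the quadratic character attached to $E$. Let $\OO$ be the maximal order and $\m$ its Jacobson radical. Put $M=2n-1$ if $E$ is ramified and $M=n$ otherwise.

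There are two possibilities. If $\Omega$ is unitary, we put $\xi(z)=\Omega(\bar z/z)$ and $\nu=0$. Otherwise $E$ is split and $\Omega=(\mu|\cdot|^{\nu/2},\mu|\cdot|^{-\nu/2})$ with $\mu$ unitary, and we put $\xi=1$. Here $0<\nu\le7/32$ for complementary series, and $\nu=1$ for special representations.

For $\psi$ modulo $q$, define
\[
C_p(\psi)=q(\Ad\pi_p\otimes\psi_p),\qquad \delta_p(\psi)=Q^{-3/2}\max\big(C_p(\psi)^{1/2},Q\big).
\]

\begin{lemma}[Conductors]\label{lem:cond}
The characters $\xi$ and $\psi_p\circ\N$ are trivial on $1+\m^M$. We have
\begin{equation}\label{eq:cond}
C_p(\psi)=q(\eta\psi_p)\,q\big(\Ind(\xi\cdot\psi_p\circ\N)\big)\le Q\cdot Q^2,
\end{equation}
except that $C_p(\psi)=p^2$ when $\pi_p$ is special and $\psi_p$ is unramified. This exception does not affect $\delta_p(\psi)$. The character $\xi\cdot\chi_p\circ\N$ has conductor exactly $\m^M$.
\end{lemma}

\begin{proof}
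The conductor of an induced character is the discriminant of $E$ times the norm of the conductor of the character. This is $Q^2$ for a character of conductor $\m^M$. So when $E$ is a field, $q(\pi)\mid q^2$ shows that $\Omega$ is trivial on $1+\m^M$.

The same holds for split $E$. Indeed, if one component of $\Omega$ had conductor larger than $Q$, the other would have conductor smaller than $Q$, contradicting $q(\omega)\mid q$.

Now \eqref{eq:cond} follows from $\Ad\Ind\Omega=\eta\oplus\Ind\Omega(\bar z/z)$. The last assertion holds because $C_p(\chi)=Q^3$.
\end{proof}

\section{Setting up the problem}

\subsection{A form of half-integral weight}
We give the Whittaker model of $\pi_\infty$ the norm $\|W\|^2=\int_{\R^\times}|W(a(y))|^2d^\times y$. Let $\mathcal S(W)$ denote a Sobolev norm of sufficiently large absolute order. By \cite[\S3.2]{MV} and fact (2),
\begin{equation}\label{eq:whit}
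W(a(y))\ll T^A\mathcal S(W)\min(|y|^{1/3},|y|^{-2}).
\end{equation}
In this section $W$ has a pure weight $k$ under $\mathrm{SO}(2)$.

For $p\mid q$ and $h\in\Z_p^\times$, let $W_{h,p}$ be the vector in the Whittaker model of $\pi_p$ with
\[
W_{h,p}(a(y))=\mathbf 1(qy\in h+q\Z_p).
\]
It is fixed by the principal congruence subgroup of level $Q$ in $\GL_2(\Z_p)$. Indeed, the translate of the newvector by $a(q)$ is fixed by this subgroup, since $q(\pi)\mid q^2$ and $q(\omega)\mid q$. The vector $W_{h,p}$ is the projection of this translate to a character of $n(\Z_p)$.

For $(h,q)=1$, let $\phi_h\in\pi$ have local Whittaker functions $W$ at infinity, $W_{h,p}$ at $p\mid q$, and the normalized spherical function elsewhere. At $n(x)a(y)$, with $z=x+iy$, it equals
\[
\phi_h(z)=\sum_{m\equiv h\,(q)}\frac{\lambda_\pi(|m|)}{\sqrt{|m|}}W\Big(a\Big(\frac{my}q\Big)\Big)e\Big(\frac{mx}q\Big).
\]
Choose $\kappa\in\{0,1\}$ with $\chi\bar\omega(-1)=(-1)^\kappa$, and put
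\[
\theta_h(z)=y^{1/4}\sum_{n\equiv h\,(q)}\big(n\sqrt{y/q}\big)^\kappa e\Big(\frac{n^2z}q\Big),\qquad
F(z)=\sumstar_{h\bmod q}\chi\bar\omega(h)\,\phi_{h^2}(z)\overline{\theta_h(z)}.
\]

\begin{lemma}
The function $F$ is automorphic of weight $k-\kappa-\frac12$ for $\Gamma_0(4q)$, with a unitary multiplier system that is trivial on translations. It decays rapidly at every cusp.
\end{lemma}

\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(4q)$ and $j=(cz+d)/|cz+d|$. We have $\gamma^{-1}\equiv\diag(d,a)n(-ab)$ modulo $q$. Letting this matrix act on the vectors $W_{h,p}$ gives
\[
\phi_h(\gamma z)=e(abh/q)\,\omega(d)\,j^k\phi_{a^2h}(z).
\]
By \cite[Proposition 2.1]{Shi73},
\[
\theta_h(\gamma z)=e(abh^2/q)\,\vartheta(\gamma)\,j^{\kappa+1/2}\theta_{ah}(z),
\]
where $\vartheta$ is the theta multiplier times $(\frac qd)$. Hence $F(\gamma z)=\chi(d)\overline{\vartheta(\gamma)}j^{k-\kappa-1/2}F(z)$. The decay is inherited from the $\phi_h$.
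\end{proof}

Let $\|F\|^2$ be the mean of $|F|^2$ for the invariant \emph{probability} measure on $\Gamma_0(4q)\backslash\mathbb H$. For $\re s\ge\frac12$ put
\[
\mathcal M(W,s)=\int_0^\infty W(a(y))\,y^{(s+\kappa-1)/2}e^{-2\pi y}\,d^\times y.
\]
This converges absolutely by \eqref{eq:whit}.

\begin{lemma}[Bessel's inequality]\label{lem:bessel}
We have
\[
\int_{(1/2)}|D(s)\mathcal M(W,s)|^2\,|ds|\lle q^{3/2}\|F\|^2.
\]
\end{lemma}

\begin{proof}
The constant term of $F$ consists of the terms with $m=n^2$. So for large $\re s$,
\[
\int_0^\infty\int_0^1F(z)\,y^{\frac s2+\frac14}\,\frac{dx\,dy}{y^2}=2q^{(s-1)/2}D(s)\mathcal M(W,s).
\]
The left side is the Petersson product $\langle F,E_\infty(\cdot,\frac{\bar s}2+\frac14)\rangle$, where $E_\infty$ is the Eisenstein series at the cusp $\infty$ with the weight and multiplier of $F$. The identity continues to $\re s=\frac12$. The spectral theorem in real weight \cite{Roe} gives
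\[
\frac1{4\pi}\int_\R\left|\langle F,E_\infty(\cdot,\tfrac12+iv)\rangle\right|^2dv\le\vol(\Gamma_0(4q)\backslash\mathbb H)\,\|F\|^2,
\]
and the volume is $O(q^{1+\eps})$.
\end{proof}

\subsection{Unfolding the norm}
For a nonzero row vector $\vv$, let $\sigma_\vv$ be an element of $\SL_2$ with bottom row $\vv$. For $p\mid q$ and units $h_1,h_2$, define a function on $\Q_p^2$ by
\[
\Phi_p(2c,d)=\mathbf 1(c\in h_1-h_2+q\Z_p)\,\mathbf 1(d\in\Z_p)\,e_p\Big(-\frac{d(2h_2+c)}{2q}\Big).
\]
Put
\begin{multline}\label{eq:Kp}
K_p(\psi,s)=\sumstar_{h_1,h_2\bmod Q}\bar\chi_p\omega_p(h_1/h_2)\\
\times\int_{\Q_p^2}\Phi_p(\vv)\int_{\Q_p^\times}\big(W_{h_1^2,p}\overline{W_{h_2^2,p}}\big)(a(y)\sigma_\vv)\,\psi_p(y)|y|^{s-1}\,d^\times y\,d\vv.
\end{multline}
By the Iwasawa decomposition this converges absolutely for $\re s>7/32$. The local weights are
\[
g_p(\psi,s)=Q^{3/2}K_p(\psi,s),\qquad g(\psi,s)=\prod_{p\mid q}g_p(\psi,s).
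\]

\begin{proposition}\label{prop:unfold}
We have
\[
q^{3/2}\|F\|^2\lle\mathcal S(W)^2\Big(q+\int_{(1/2)}e^{-|s|}\sum_{\psi\bmod q}\big|g(\psi,s)L(s,\psi)L(s,\Ad\pi\otimes\psi)\big|\,|ds|\Big).
\]
\end{proposition}

\begin{proof}
\emph{Poisson summation.} Let $n_1,n_2$ be the variables in $\overline{\theta_{h_1}}\theta_{h_2}$. Put $c=n_1-n_2$ and $l=n_1+n_2$, so that $l\equiv2h_2+c\pmod{2q}$. The summand is
\[
y^{1/2}\big((l^2-c^2)y/4q\big)^\kappa e(-clx/q)\,e^{-\pi(c^2+l^2)y/q}.
\]
With $\mathcal G(r)=(\frac1{8\pi}-\frac r4)^\kappa e^{-\pi r}$, Poisson summation in $l$ gives
\begin{equation}\label{eq:poisson}
2\sqrt q\;\overline{\theta_{h_1}(z)}\theta_{h_2}(z)=\sum_{c\equiv h_1-h_2\,(q)}\ \sum_{d\in\Z}e\Big(\frac{d(2h_2+c)}{2q}\Big)\mathcal G\Big(\frac{|2cz+d|^2}{4qy}\Big).
\end{equation}
Set $\Phi_\infty(\vv)=\mathcal G(|\vv|^2/4q)$ and $\Phi_2(2c,d)=\mathbf 1(c,d\in\Z_2)\,e_2(-cd/2q)$. For $\ell\nmid2q$ let $\Phi_\ell$ be the indicator function of $\Z_\ell^2$, and let $\Phi$ be the product over all places. The right side of \eqref{eq:poisson} is the restriction to $\SL_2(\R)$ of $\sigma\mapsto\sum_{\vv\in\Q^2}\Phi(\vv\sigma)$. By strong approximation,
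\begin{equation}\label{eq:adelic}
2\sqrt q\,\|F\|^2=\sumstar_{h_1,h_2\bmod q}\chi\bar\omega(h_1/h_2)\int_{\SL_2(\Q)\backslash\SL_2(\A)}\big(\phi_{h_1^2}\overline{\phi_{h_2^2}}\big)(\sigma)\sum_{\vv\in\Q^2}\Phi(\vv\sigma)\,d\sigma.
\end{equation}
Here $d\sigma$ is the probability measure, which is also the Tamagawa measure.

\emph{The zero vector.} The term $\vv=0$ is $\mathcal G(0)\sum^\star_h\|\phi_{h^2}\|^2$. By the Rankin--Selberg method on $\Gamma(q)$,
\[
\|\phi_h\|^2\le\|W\|^2\operatorname*{Res}_{s=1}\sum_{m\equiv h\,(q)}\frac{|\lambda_\pi(|m|)|^2}{|m|^s}\lle\frac{\|W\|^2}q.
\]
For the last step, detect the congruence by characters and use facts (1)--(3). So this term is $\lle\|W\|^2$.

\emph{The nonzero vectors.} These form one $\SL_2(\Q)$-orbit, with stabilizer $n(\Q)$. Unfolding and applying Parseval's identity on $\Q\backslash\A$ gives $\sum_{m\in\Q^\times}\mathcal K(m)$, where $\mathcal K$ is a factorizable function on $\A^\times$. Its local Mellin transform at $p\mid q$ is \eqref{eq:Kp}. At any other place $\ell$ it is the same double integral $K_\ell(\psi,s)$, formed with $\Phi_\ell$ and the Whittaker function at $\ell$. The function $\mathcal K$ is invariant under the units of $\widehat\Z$ congruent to $1$ modulo $q$. Mellin inversion on $\A^\times/\Q^\times$ therefore gives
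\begin{equation}\label{eq:mellin}
\sum_{m\in\Q^\times}\mathcal K(m)=\sum_{\psi\bmod q}\frac1{2\pi i}\int_{(2)}\prod_{\ell\le\infty}K_\ell(\psi,s)\,ds.
\end{equation}
For a prime $\ell\nmid2q$, writing $\vv$ as $\ell^j$ times a primitive vector shows that
\[
K_\ell(\psi,s)=(1-\ell^{-2})\sum_{i,j\ge0}\frac{|\lambda_\pi(\ell^i)|^2\psi(\ell)^{i+2j}}{\ell^{(i+2j)s}}=(1-\ell^{-2})L_\ell(s,\pi\times\tilde\pi\otimes\psi).
\]
The same series with absolute values majorizes $K_2$, so $K_2\ll1$ for $\re s\ge\frac12$. In polar coordinates,
\[
K_\infty(\psi,s)=\pi(4q)^s\int_0^\infty\mathcal G(r)r^{s-1}dr\int_{\R^\times}|W(a(y))|^2\psi_\infty(y)|y|^{s-1}d^\times y.
\]
By \eqref{eq:whit} and Stirling's formula, this is $\lle q^{\re s}\mathcal S(W)^2e^{-|s|}$ for $\frac12\le\re s\le2$.

\emph{The poles.} Move the line in \eqref{eq:mellin} to $\re s=\frac12$. We cross a pole at $s=1$ only if $\pi\otimes\psi\simeq\pi$. In that case multiplication by $\psi_p\circ\det$ preserves the Whittaker model. So at $s=1$ the inner integral in \eqref{eq:Kp} is an $\SL_2(\Q_p)$-invariant pairing, and we may replace $\sigma_\vv$ by the identity. Its absolute value is then at most $1/\varphi(Q)$. Since
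\[
\int_{\Q_p^2}\Phi_p(\vv)\,d\vv=Q^{-1}\mathbf 1(h_1\equiv-h_2\bmod Q),
\]
we get $|K_p(\psi,1)|\le1/Q$. Hence the residues contribute $\lle\mathcal S(W)^2$. Multiplying \eqref{eq:adelic} by $q$ completes the proof.
\end{proof}

The next three sections prove the following estimate. Its implied constants are absolute.

\begin{proposition}[Size of the local weight]\label{prop:local}
Let $Q=p^n$ exactly divide $q$. There are $O(n)$ divisors $d_i$ of $Q$, and $d_i$-cosets $\mathcal X_i$ of characters modulo $Q$, with the following property. If $\re s=\frac12$, and $\psi$ is a character modulo $q$ with $p$-part $\psi'$, then
\[
|g_p(\psi,s)|^2\,\delta_p(\psi)\ll\sum_i\min(Q/d_i,Q^{1/2})\,\mathbf 1(\psi'\in\mathcal X_i).
\]
\end{proposition}

\section{Evaluation of the local weight}

We keep the notation of \S\ref{sec:local}. Let $dz$ be the measure on $E$ that is self-dual for $e_p\circ\Tr$. Let $\chi_*$ be the restriction of $\bar\chi_p\eta$ to $\Z_p^\times$, extended by zero to $\Q_p$. Its conductor is $Q$, because $\eta$ is tame, and is unramified when $n=1$. Write $\psi_s=\psi_p|\cdot|^s$. For $\re s=\frac12$ let $\Psi$ be the unitary character $\psi_{s-1/2}\circ\N$ of $E^\times$, and define
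\begin{equation}\label{eq:I}
I=\int_\OO\chi_*(\Tr Z-1)\,\overline\Psi(Z)\,(\xi\Psi)(1-Z)\,d\mu(Z),\qquad d\mu(Z)=\frac{dZ}{|\N(Z(1-Z))|^{1/2}}.
\end{equation}

\begin{lemma}\label{lem:eval}
For $\re s=\frac12$ we have $|g_p(\psi,s)|=Q|I|+O(1)$.
\end{lemma}

\begin{proof}
\emph{The Weil representation.} Let $E^1$ be the group of elements of norm one. Normalize its Haar measure $du$ by $dz=du\,dy$ along the fibres $\N z=y$, and put $U=E^1\cap\OO^\times$. Let $r$ be the Weil representation of $\SL_2(\Q_p)$ attached to the form $\N/q$. For $\vv=(2c,d)$ with $c\ne0$, and $\sigma_\vv$ with upper left entry zero, it acts by
\begin{equation}\label{eq:weil}
r(\sigma_\vv)f(z)=\gamma_c\,\frac Q{|c|}\int_Ef(z')\,e_p\Big(\frac{d\N z'-\Tr(z\bar z')}{2cq}\Big)dz',\qquad|\gamma_c|=1.
\end{equation}
By \cite[\S\S1,3,4]{JL}, each $f\in C_c^\infty(E^\times)$ gives a vector $W_f$ in the Whittaker model of $\pi_p$ with
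\[
W_f(a(\N z/q)\sigma)=|\N z|^{1/2}\int_{E^1}\Omega(zu)\,r(\sigma)f(zu)\,du\qquad(\sigma\in\SL_2(\Q_p)),
\]
and with $W_f(a(y/q)\sigma)=0$ if $y$ is not a norm. Taking $\sigma=1$ shows that $W_{h^2,p}=W_{f_h}$, where
\[
f_h=\vol(U)^{-1}\,\Omega^{-1}\,\mathbf 1_{(h+q\Z_p)U}.
\]
The character $\overline\Omega^{-1}$ defines the same representation as $\Omega$, and agrees with $\Omega$ on $\OO^\times$. We use it for the second Whittaker function in \eqref{eq:Kp}. The integral over $y$ there becomes
\begin{equation}\label{eq:inner}
\frac{\psi_s(q)^{-1}}{\varphi(Q)}\int_{E^1}\Omega(u)\int_Er(\sigma_\vv)f_{h_1}(zu)\,\overline{r(\sigma_\vv)f_{h_2}(z)}\,\psi_s(\N z)\,\frac{dz}{|\N z|}\,du.
\end{equation}
By the Iwasawa decomposition, the contribution to $K_p$ of one coset of $U$ in $E^1$ converges absolutely for $\re s>0$. The sum over the cosets converges absolutely for $\re s>\nu$. We compute coset by coset in the strip $\frac12<\re s<1$, where the interchanges below are justified by absolute convergence.

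\emph{Tate's functional equation.} By \eqref{eq:weil}, the product in \eqref{eq:inner} is the Fourier transform of a convolution. So the integral over $z$ equals
\[
\gamma(s)\frac{Q^2}{|c|^2}\psi_s(4c^2q^2)\iint f_{h_1}(z_1)\overline{f_{h_2}(z_2)}\,e_p\Big(\frac{d(\N z_1-\N z_2)}{2cq}\Big)\frac{dz_1\,dz_2}{\psi_s(\N(u\bar z_1-\bar z_2))}.
\]
Here $\gamma(s)$ is a local gamma factor of $\psi_p\circ\N$, and $|\gamma(s)|=1$ on $\re s=\frac12$. Write $z_i=x_iu_i$ with $x_i\in h_i+q\Z_p$ and $u_i\in U$. The substitution $u\mapsto uu_1/u_2$ removes $u_1$ and $u_2$. Since $\omega_p=\eta\Omega$ on $\Q_p^\times$, the factor $\Omega(x_2/x_1)$ combines with the character in \eqref{eq:Kp} to give $\chi_*(x_1/x_2)$.

\emph{The integral over $\vv$.} We may replace $h_2$ by $x_2$ in $\Phi_p$. Integration over $d\in\Z_p$ then imposes the condition
\[
(x_1-x_2-c)(x_1+x_2+c)\in cq\Z_p.
\]
On the support of $\Phi_p$ the second factor is congruent to the unit $2x_1$. So $c$ ranges over $(x_1-x_2)(1+q\Z_p)$. The integral of $\psi_s(c^2)|c|^{-2}$ over this set is $Q^{-1}\psi_s((x_1-x_2)^2)|x_1-x_2|^{-1}$. Sum over $h_1,h_2$ and put $w=x_1/x_2$. As $\N(wu-1)=\N(w-u)$, we find
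\begin{equation}\label{eq:exact}
K_p(\psi,s)=\psi_s(4q)\gamma(s)\int_{E^1}\Omega(u)\int_{\Z_p^\times}\chi_*(w)\,\psi_s\Big(\frac{(w-1)^2}{\N(w-u)}\Big)\frac{dw}{|w-1|}\,du.
\end{equation}
If $\nu=1$, the sum over the cosets of $U$ is understood by analytic continuation. On $\re s=\frac12$ the factor in front has modulus $Q^{-1/2}$.

\emph{Non-unitary $\Omega$.} Suppose that $\nu>0$. Write $u=(u_1,u_1^{-1})$, so that $\Omega(u)=|u_1|^\nu$, and consider the coset $|u_1|=p^j$ with $j\ne0$. On it, $\N(w-u)=w(w+w^{-1}-u_1-u_1^{-1})$ is uniformly distributed over the elements of absolute value $p^{|j|}$. The coset therefore contributes zero if $\psi_p$ is ramified. Otherwise it contributes
\[
(1-p^{-1})\,p^{j\nu}\psi_s(p)^{|j|}J,\qquad J=\int_{\Z_p^\times}\chi_*(w)\psi_s((w-1)^2)\frac{dw}{|w-1|}.
\]
The integral of $\chi_*$ over $|w-1|=p^{-i}$ is zero for $i<n-1$, and is $-1/Q$ for $i=n-1$. Hence $|J|\le2/Q$ on $\re s=\frac12$. On this line the ratios of the two geometric series in $j$ have moduli $p^{\pm\nu-1/2}$, which are bounded away from $1$. So these cosets contribute $O(1/Q)$, and the same is true with $\nu$ replaced by $0$. We may thus replace $\Omega(u)$ by $1$ in the double integral, with an error $O(1/Q)$.

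\emph{A change of variables.} Put $Z=(w-u)/(1-u)$. Outside sets of measure zero this is a bijection, and
\[
w=\Tr Z-1,\qquad u=-\frac{1-\bar Z}{1-Z},\qquad\frac{(w-1)^2}{\N(w-u)}=\frac{\N(1-Z)}{\N Z},\qquad\frac{dw\,du}{|w-1|}=\frac{dZ}{|\N(1-Z)|}.
\]
For the last identity, both sides are Haar measures in the variable $1-Z\in E^\times$. They agree near the identity because $p$ is odd. Up to sign, the double integral is now \eqref{eq:I} with $E$ in place of $\OO$, and it converges absolutely.

Finally, suppose that $Z\notin\OO$ and $\Tr Z\in\Z_p$. Then $Z^{-1}$ and $(1-Z)^{-1}$ lie in $\m$. Since $p^{n-1}\m=\m^M$, translating $Z$ by $p^{n-1}\Z_p$ changes only the factor $\chi_*$, and this factor averages to zero. So $E\smallsetminus\OO$ contributes nothing.
\end{proof}

\section{Estimate of an exponential sum}\label{sec:tame}

Here we prove Proposition~\ref{prop:local} for $n=1$. All characters are now tame, and $E$ is split or unramified. The classes modulo $p$ on which $Z(1-Z)$ is a unit contribute $p^{-2}S$ to $I$, where
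\[
S=\sum_{\substack{Z\in\OO/p\OO\\ Z(1-Z)\text{ a unit}}}\chi_*(\Tr Z-1)\,\overline\Psi(Z)\,(\xi\Psi)(1-Z).
\]

\begin{lemma}[Square-root cancellation]\label{lem:S}
We always have $S\ll p^{3/2}$. If $C_p(\psi)=p^3$, then $|S|\le2p$.
\end{lemma}

\begin{proof}
View $\OO/p\OO$ as the set of $\F_p$-points of an affine plane, with coordinates $Z_1,Z_2$ over $\overline\F_p$. Let $X$ be the complement of the five lines
\[
Z_1+Z_2=1,\qquad Z_1=0,\qquad Z_2=0,\qquad Z_1=1,\qquad Z_2=1.
\]
By the Lang torsor construction \cite{Del77}, the summand is the trace function of a lisse rank one sheaf $\mathcal L$ on $X$, of finite order prime to $p$. Geometrically $\mathcal L$ is a product of Kummer sheaves. Its monodromy characters along the five lines are
\[
\chi_*,\qquad\psi_p^{-1},\qquad\psi_p^{-1},\qquad\psi_p\xi_1,\qquad\psi_p\xi_1^{-1}.
\]
Here $\xi=(\xi_1,\xi_1^{-1})$ if $E$ is split. If $E$ is a field, $\xi_1$ is the character of $\F_{p^2}^\times$ given by $\xi$, so that $\xi_1^p=\xi_1^{-1}$, and characters of $\F_p^\times$ are composed with the norm.

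Consider the lines $Z_0+\F_p$. Unless such a line passes through $(1,0)$ or $(0,1)$, the restriction of $\mathcal L$ to it is ramified where $Z_1+Z_2=1$. Weil's bound on these lines gives $S\ll p^{3/2}$.

Now suppose that $C_p(\psi)=p^3$. By \eqref{eq:cond}, the five characters above are nontrivial. So is the monodromy $\chi_*^{-1}$ along the line at infinity. The six lines have four triple points, namely $(1,0)$, $(0,1)$ and two points at infinity. Blowing these up gives a compactification of $X$ whose boundary has normal crossings. The monodromy along an exceptional curve is the product of the monodromies along the three lines through its centre. These products are $\chi_*^{\pm1}\xi_1^{\pm1}$, which are nontrivial by the last assertion of Lemma~\ref{lem:cond}.

Thus $\mathcal L$ is tame, and is ramified along every boundary component. It follows that $H^i_c(X,\mathcal L)=H^i(X,\mathcal L)$ over $\overline\F_p$. As $X$ is a smooth affine surface, these groups vanish for $i\ne2$ \cite[1.19--1.20]{Del77}. By tameness, $\dim H_c^2$ is the Euler characteristic of $X$ \cite{Ill}. Now $X$ is $(\A^1\smallsetminus\{0,1\})^2$ with one copy of $\A^1\smallsetminus\{0,1\}$ removed, so this Euler characteristic is $1-(-1)=2$. By Deligne's theorem \cite{Del80}, the eigenvalues of Frobenius on $H^2_c$ have modulus at most $p$. The trace formula gives $|S|\le2p$.
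\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} for $n=1$]
Suppose first that $C_p(\psi)=p^3$. Then $\Psi$ and $\xi\Psi$ are ramified on each field factor of $E$. So a class on which some component of $Z$ or $1-Z$ vanishes modulo $p$ contributes zero to $I$, by integration over that component. Lemmas \ref{lem:eval} and \ref{lem:S} give $g_p\ll1$. These characters are covered by the coset with $d_i=p$.

By \eqref{eq:cond}, at most three choices of $\psi'$ remain, and for them $\delta_p(\psi)=p^{-1/2}$. The classes on which $Z(1-Z)$ is not a unit have total $\mu$-measure $O(p^{-1/2})$. Hence $I\ll p^{-1/2}$ and $|g_p|^2\delta_p\ll p^{1/2}$. We cover each of these characters by a coset with $d_i=1$.
\end{proof}

\section{Prime power case}\label{sec:wild}

Here we prove Proposition~\ref{prop:local} for $n\ge2$. Throughout, $w=\Tr Z-1$.

\subsection{Stationary phase}
Put $\ee(z)=e_p(\Tr z/q)$, $j_1=\lfloor M/2\rfloor$ and $j_2=M-j_1$. The ideals $\m^j$ and $\m^{M-j}$ are dual under $\ee(xz)$, so
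\begin{equation}\label{eq:vol}
\vol(\m^{j_1})\vol(\m^{j_2})=Q^{-2}.
\end{equation}
In every case $\m^{j_i}\cap\Q_p=\Tr\m^{j_i}$ is the disc of radius $r_i$, where $r_1=p^{-\lfloor n/2\rfloor}$ and $r_2=p^{-\lceil n/2\rceil}$.

Since $3j_1\ge M$, the map $1+z\mapsto\ell(z)=z-z^2/2$ is an isomorphism from $(1+\m^{j_1})/(1+\m^M)$ to $\m^{j_1}/\m^M$. So there are $\alpha,\tau\in\Z_p$ and $\beta\in\OO$ such that
\begin{equation}\label{eq:param}
\begin{aligned}
\chi_*(1+x)&=e_p(\alpha\ell(x)/q),&\qquad\psi_p(1+x)&=e_p(\tau\ell(x)/q),\\
\xi(1+z)&=\ee(\beta\ell(z)),&\Psi(1+z)&=\ee(\tau\ell(z))
\end{aligned}
\end{equation}
for $|x|\le r_1$ and $z\in\m^{j_1}$. As $\xi(\bar z)=\xi(z)^{-1}$, we may take $\bar\beta=-\beta$. Only $\tau$ depends on $\psi$. The number $\alpha$ is a unit because $\chi$ is primitive. By Lemma~\ref{lem:cond} the element $\alpha-\beta$ is a unit, and hence so is its conjugate
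\[
B=\alpha+\beta.
\]

\begin{lemma}\label{lem:gauss}
Let $f$ be a function of modulus one on a finite abelian group of odd order. Suppose that, for each $z$, the map $y\mapsto f(z+y)\overline{f(z-y)}$ is a character. Then the squared modulus of the mean of $f$ is the proportion of $z$ for which this character is trivial.
\end{lemma}

\begin{proof}
Open the square, and use that $(z,y)\mapsto(z+y,z-y)$ is a bijection.
\end{proof}

Up to a null set, the domain $\{Z\in\OO:|w|=1\}$ is partitioned into the cells $Z+Z(1-Z)\m^{j_1}$. Replacing $Z$ by $Z+Z(1-Z)z$ multiplies $Z$, $1-Z$ and $w$ by
\[
1+(1-Z)z,\qquad1-Zz,\qquad1+\Tr(Z(1-Z)z)/w.
\]
So $\mu$ has constant density on each cell. By \eqref{eq:param}, the quotient of the values of the integrand of \eqref{eq:I} at $Z\pm Z(1-Z)z$ is $\ee(2zG(Z))$, where
\[
G(Z)=\alpha Z(1-Z)/w-\tau-\beta Z.
\]
By Lemma~\ref{lem:gauss}, the integral over a cell $\mathcal C$ has squared modulus $\mu(\mathcal C)\,\mu\{Z\in\mathcal C:G(Z)\in\m^{j_2}\}$. Also, $G$ is constant modulo $\m^{j_1}$ on $\mathcal C$. If $I_X$ denotes the integral over a union $X$ of cells, Cauchy's inequality therefore gives
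\begin{equation}\label{eq:sp}
|I_X|^2\le\prod_{i=1,2}\mu\{Z\in X:G(Z)\in\m^{j_i}\}.
\end{equation}

\subsection{The class of zero}
Write $I=I_0+I_1$, where $I_0$ is the contribution of $Z\in\m$.

\begin{lemma}\label{lem:I0}
We have $|I_0|\le1/Q$.
\end{lemma}

\begin{proof}
On $\m$ we have $G\equiv-\tau\pmod\m$. By \eqref{eq:sp} we may therefore assume that $p\mid\tau$. Put
\[
f(Z)=\mathbf 1_\m(Z)\chi_*(w)(\xi\Psi)(1-Z),\qquad\hat f(x)=Q\int_Ef(Z)\ee(xZ)\,dZ.
\]
For $z\in\m^{M-1}$ we have $f(Z+z)=f(Z)\ee(-Bz)$. So $\hat f$ is supported on $B+\m$, which consists of units. Tate's functional equation at the centre gives
\[
|I_0|=Q\left|\int_{B+\m}\int_\m\Psi(x)f(Z)\ee(xZ)\,dZ\,dx\right|.
\]
Apply Lemma~\ref{lem:gauss} on the cosets of $\m^{j_1}\times\m^{j_1}$. This gives the analogue of \eqref{eq:sp}, with the stationarity conditions
\[
Z\equiv-\frac\tau x,\qquad x\equiv\frac{\tau+\beta}{1-Z}-\frac\alpha w\pmod{\m^{j_i}}.
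\]
Suppose that two solutions agree modulo $\m^j$ for some $1\le j<j_i$. Since $p\mid\tau$, the first condition shows that their $Z$-coordinates agree modulo $\m^{j+1}$. The second then shows the same for $x$. So there is at most one solution modulo $\m^{j_i}$. By \eqref{eq:vol}, the double integral has modulus at most $Q^{-2}$.
\end{proof}

\subsection{The remaining classes}
Let $\pm b$ be the images of $\beta$ under the two homomorphisms $E\to\overline\Q_p$. Put
\[
\Delta=4\alpha^2\tau^2+(\N B)^2,\qquad\langle x\rangle=\max(|x|,Q^{-1/2}).
\]

\begin{lemma}\label{lem:I1}
We have $|QI_1|^2\,\delta_p(\psi)\ll\min\big(\langle\Delta\rangle,\langle\tau+b\rangle,\langle\tau-b\rangle\big)^{-1}$.
\end{lemma}

\begin{proof}
\emph{The conductor.} Suppose that $\tau+\beta\in\m^j$ in some field factor of $E$, with $j\le j_2$. By \eqref{eq:param}, $\xi\Psi$ is then trivial on $1+\m^{M-j}$ in that factor. Hence $q(\Ind\xi\Psi)\le Q^2\langle\tau+b\rangle\langle\tau-b\rangle$, and \eqref{eq:cond} gives
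\begin{equation}\label{eq:delta}
\delta_p(\psi)^2\le\langle\tau+b\rangle\langle\tau-b\rangle.
\end{equation}

\emph{The stationary points.} Since $Z(1-Z)=\N Z-wZ$, we have
\[
G(Z)=y-BZ,\qquad y=\alpha\N Z/w-\tau\in\Z_p.
\]
If $G(Z)\in\m^{j_i}$, then $Z\equiv y/B\pmod{\m^{j_i}}$. In particular $Z\notin\m$ forces $Z$ to be a unit. Substituting this congruence into $(y+\tau)w=\alpha\N Z$ gives $|P(y)|\le r_i$, where
\[
P(y)=\alpha y^2+(2\alpha\tau-\N B)y-\tau\N B.
\]
The discriminant of $P$ is $\Delta$. For the units $B_\pm=\alpha\pm b$ one computes
\begin{equation}\label{eq:PB}
P(B_\pm)=B_\pm^2(\tau\pm b).
\end{equation}

Fix $i$, and write $r=r_i$ and $[x]=\max(|x|,r)$. The mean of $|\N(1-Z)|^{-1/2}$ over $y/B+\m^{j_i}$ is $\ll[B_+-y]^{-1/2}[B_--y]^{-1/2}$. So \eqref{eq:sp} and \eqref{eq:vol} give
\begin{equation}\label{eq:Sigma}
|QI_1|^2\ll\Sigma(r_1)\Sigma(r_2),\qquad\Sigma(r)=\frac1r\int_{\substack{y\in\Z_p\\|P(y)|\le r}}\frac{dy}{[B_+-y]^{1/2}[B_--y]^{1/2}}.
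\end{equation}
The roots of $P$ are at distance $|\Delta|^{1/2}$ from each other. So the domain of integration lies in two discs of radius at most $r[\Delta]^{-1/2}$. On this domain, \eqref{eq:PB} implies $[B_\pm-y]\ge[\tau\pm b]$. Therefore $\Sigma(r)\ll([\Delta][\tau+b][\tau-b])^{-1/2}$. Since $r_1r_2=1/Q$, we have
\begin{equation}\label{eq:two}
\max(|x|,r_1)\max(|x|,r_2)\ge\langle x\rangle^2,
\end{equation}
and hence
\[
|QI_1|^2\ll\big(\langle\Delta\rangle\langle\tau+b\rangle\langle\tau-b\rangle\big)^{-1}.
\]
This proves the lemma if $\tau+b$ and $\tau-b$ are both units. If neither is a unit, then $p\mid\tau$, so $\Delta$ is a unit, and the lemma follows using \eqref{eq:delta}.

\emph{The last case.} By symmetry it remains to treat $|\tau+b|<|\tau-b|=1$. Then $E$ is split, so $B_+\in\Z_p$. Put $R=[\tau+b]$. We claim that
\begin{equation}\label{eq:refined}
\Sigma(r)\ll[\Delta]^{-1/2}R^{-1/2}\max([\Delta],R)^{1/4}.
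\end{equation}
If $R=r$, integrating $|B_+-y|^{-1/2}$ over the two discs gives $\Sigma(r)\ll r^{-1/2}[\Delta]^{-1/4}$, which is \eqref{eq:refined}. Now let $R>r$. On the domain of integration, $P'(y)^2=\Delta+4\alpha P(y)$ has absolute value at most $[\Delta]$. Thus
\[
R=|P(B_+)-P(y)|\le\max\big([\Delta]^{1/2}|B_+-y|,\,|B_+-y|^2\big).
\]
It follows that $|B_+-y|\ge R\max([\Delta],R)^{-1/2}$, and this again gives \eqref{eq:refined}.

The right side of \eqref{eq:refined} is at most $\min([\Delta],R)^{-1/2}R^{-1/4}$. By \eqref{eq:Sigma} and \eqref{eq:two},
\[
|QI_1|^2\ll\min\big(\langle\Delta\rangle,\langle\tau+b\rangle\big)^{-1}\langle\tau+b\rangle^{-1/2}.
\]
Multiplying by $\delta_p(\psi)$ and using \eqref{eq:delta} removes the last factor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} for $n\ge2$]
As a polynomial in $\tau$, the quantity $\Delta$ has unit leading coefficient and two roots that differ by a unit. So $|\Delta|$ is the distance from $\tau$ to the nearer root. For each of these two roots, and for each of $\pm b$, choose a nearest point $\tau_0\in\Z_p$. The distance from $\tau$ to the original point is at least $|\tau-\tau_0|$. Lemmas \ref{lem:eval}, \ref{lem:I0} and \ref{lem:I1} now give
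\[
|g_p(\psi,s)|^2\delta_p(\psi)\ll\sum_{\tau_0}\langle\tau-\tau_0\rangle^{-1}\le\sum_{\tau_0}\sum_{0\le j\le\lceil n/2\rceil}\min(p^j,Q^{1/2})\,\mathbf 1(\tau\equiv\tau_0\bmod p^j).
\]
The four points $\tau_0$ do not depend on $\psi$ or $s$. By \eqref{eq:param}, the condition $\tau\equiv\tau_0\pmod{p^j}$ says that $\psi'$ lies in a certain $p^{n-j}$-coset.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
\emph{The dual moment.} Let $\re s=\frac12$ and $\delta(\psi)=\prod_{p\mid q}\delta_p(\psi)$. Multiply the bounds of Proposition~\ref{prop:local} over $p\mid q$. This majorizes $|g|^2\delta$ by $O(q^\eps)$ terms. Each term is the indicator function of a $d$-coset, where $d=\prod_pd_p$, multiplied by $\prod_p\min(Q/d_p,Q^{1/2})$. Since $d+q^{1/2}\le2\prod_p\max(d_p,Q^{1/2})$, Lemma~\ref{lem:second} gives
\[
\sum_{\psi\bmod q}|g(\psi,s)|^2\delta(\psi)|L(s,\psi)|^2\lle|s|^Aq.
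\]
Next, sort the characters by $C=q(\Ad\pi\otimes\psi)$, which divides $q^3$. By definition $\max(q,C^{1/2})\le q^{3/2}\delta(\psi)$. So Lemma~\ref{lem:second}, with $d=q$, gives
\[
\sum_{\psi\bmod q}\delta(\psi)^{-1}|L(s,\Ad\pi\otimes\psi)|^2\lle|s|^Aq^{3/2}.
\]
By Cauchy's inequality, the sum over $\psi$ in Proposition~\ref{prop:unfold} is $\lle|s|^Aq^{5/4}$. Together with Lemma~\ref{lem:bessel}, this proves
\begin{equation}\label{eq:L2}
\Big(\int_{(1/2)}|D(s)\mathcal M(W,s)|^2\,|ds|\Big)^{1/2}\lle q^{5/8}\mathcal S(W)
\end{equation}
for every $W$ of pure weight.

\emph{Choice of $W$.} The sum of the Sobolev norms of the weight components of a smooth vector is bounded by a Sobolev norm of higher order. By Minkowski's inequality, \eqref{eq:L2} therefore holds for every smooth $W$.

Fix a smooth $V\ge0$ supported in $[1,2]$ with $\int V\,d^\times y=1$. Choose $W$ with
\[
W(a(y))=y^{\frac14-\frac\kappa2-\frac{it}2}e^{2\pi y}V(y).
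\]
The Lie algebra acts on the Kirillov model by differential operators whose coefficients are polynomials in $y^{\pm1}$ and the Casimir eigenvalue. Hence $\mathcal S(W)\ll T^A$. Moreover $\mathcal M(W,\frac12+iv)=\int V(y)y^{i(v-t)/2}d^\times y$ has real part at least $\frac12$ when $|v-t|\le1$. We conclude that
\begin{equation}\label{eq:short}
\int_{t-1}^{t+1}|D(\tfrac12+iv)|^2\,dv\lle q^{5/4}.
\end{equation}

\emph{The pointwise bound.} Let $f(v)=L(\frac12+iv,\Ad\pi\otimes\chi)$ and $\rho=q^{-\eps}/20$. One of the two intervals $\pm(v-t)\in[\rho,2\rho]$ stays at distance at least $\rho$ from zero; call it $\mathcal J$. On $\mathcal J$ we have $L^{(q)}(1+2iv,\chi^2)\lle\rho^{-1}$. So \eqref{eq:D} and \eqref{eq:short} give $\int_{\mathcal J}|f|^2\lle\rho^{-2}q^{5/4}$.

By convexity, $f\ll T^Aq^2$ on the complex disc $|v-t|\le\frac14$. Hence on $|v-t|\le2\rho$ the function $f$ differs by $O(T^A)$ from its Taylor polynomial of degree $\lceil2/\eps\rceil$ at $t$. All norms on the space of polynomials of this degree are equivalent. After rescaling by $\rho$, this yields
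\[
|f(t)|^2\ll_\eps\rho^{-1}\int_{\mathcal J}|f(v)|^2\,dv+T^A\lle\rho^{-3}q^{5/4}.
\]
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\omega_\pi=\chi|\cdot|^{it_0}$, where $\chi$ is primitive modulo $q$ and $t_0\ll q_\infty(\pi)$. Then $L(s,\Sym^2\pi)=L(s+it_0,\Ad\pi\otimes\chi)$. Apply Theorem~\ref{thm:twist}, and note that $\frac58=3(\frac14-\frac1{24})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
We check that $q(\Sym^2\pi)=p^3$. If $\pi_p$ is a principal series, its inducing characters $\mu_1,\mu_2$ both have conductor $p$. By hypothesis $\mu_1^2$, $\mu_1\mu_2$ and $\mu_2^2$ are ramified.

If $\pi_p$ is special, then $\Sym^2\pi_p$ is the Steinberg representation of $\GL_3$ twisted by the tamely ramified central character of $\pi_p$.

If $\pi_p$ is supercuspidal, then $E$ is unramified and $\Sym^2\Ind\Omega=\eta\omega_p\oplus\Ind\Omega^2$. The character $\Omega^2$ is ramified, since otherwise $\Omega$ would be Galois invariant. In each case the conductor is $p^3$.
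\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RS}]
We have $L(s,\pi\otimes\pi)=L(s,\omega_\pi)L(s,\Sym^2\pi)$, of conductor $q^4$. Petrow and Young \cite{PY} proved that $L(\frac12+it,\chi)\ll(q(1+|t|))^{1/6+\eps}$ for every $\chi$ modulo $q$. Combine this with Theorem~\ref{thm:main}, and note that $\frac16+\frac58=4(\frac14-\frac5{96})$.
\end{proof}

\end{document}
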